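# The tube over the light cone: An elementary approach

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 32V10, 32V25, 32V40.

**Abstract.** We give short proofs of the principal local and global results of Fels and Kaup on the tube $\mathscr T\subset\mathbb C^3$ over the future light cone. The first characterizes a rational model of $\mathscr T$ by local homogeneity. The second says that every continuous CR-function on the universal covering of $\mathscr T$ comes from a holomorphic function on the convex hull of $\mathscr T$. The proofs use only power series, integration by parts and the maximum principle. They also give a weaker hypothesis in the first result and polynomial approximation in the second.

## 1. Introduction

A real hypersurface in $\mathbb C^3$ may be Levi degenerate at every point without being locally a product with $\mathbb C$. The standard example is the tube
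$$\mathscr T=\mathscr C+i\mathbb R^3,\qquad \mathscr C=\{x\in\mathbb R^3:\ x_1^2+x_2^2=x_3^2,\ x_3>0\}.$$
The study of this manifold by Fels and Kaup [5] rests on two main results, one local and one global. (Statement numbers refer to the arXiv version of [5].)

**(A)** [5, 4.9 and 4.16] Among the hypersurfaces in Ebenfelt's partial normal form (A,ii,2), see [4], that admit the natural dilations and rotations, exactly one is locally homogeneous. It is the hypersurface of Gaussier and Merker [6], and it is locally CR-equivalent to $\mathscr T$.

**(B)** [5, 5.2] Every continuous CR-function on the infinitely sheeted universal covering of $\mathscr T$ is the pull-back of a unique function that is continuous on the convex hull of $\mathscr T$ and holomorphic in its interior.

In this note we prove both in full. In [5] the characterization in (A) comes from a weight decomposition of the Lie algebra of infinitesimal CR-transformations, whose finite dimension has to be known in advance. We use only one consequence of homogeneity, namely that the Levi determinant vanishes identically. The idea of treating this condition as a Cauchy problem in the direction of the Levi kernel is due to Kolář and Kossovskiy [10, Section 2.2 and Theorem 3]; compare [7] for higher dimensions. They expand the determinant and keep track of several kinds of terms by weight. Here we filter by the order in the kernel variable alone, so that no expansion is needed and no differential equation has to be solved. The explicit map to $\mathscr T$ is the one found in [5, (4.18)], and we only add a short verification.

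The proof of (B) in [5] starts from the local extension theorem for CR-functions. It moves the resulting germs by a transitive group and ends with a monodromy argument in a sheaf. The local extension theorem is itself usually obtained from the approximation theorem of Baouendi and Treves [1] together with a construction of small analytic discs. Our observation is that the Gaussian integral of [1], in its simplest form, can be applied directly on the covering. One estimate then disposes of the monodromy, and discs in parallel complex lines give the extension.

We claim no novelty for the Gaussian mechanism. Hounie [8] used it to prove Bochner's tube theorem, and this is the closest earlier argument. CR-functions on embedded tubes are treated in [9], [2] and [3], and abstract tube structures in [12]. Multi-sheeted tube domains are treated in [11] by means of Oka's theorem on the boundary distance. None of these results is assumed below.

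The plan of the note is the following:

Section 2 collects the definitions and a rule for differentiating integrals of CR-functions.

Section 3 identifies the rational model with a dense open part of $\mathscr T$.

Section 4 completes the proof of (A).

Section 5, which is independent of Sections 3 and 4, contains the proof of (B). As an application we determine the sets that cannot be separated by CR-functions on the quotient manifolds $\mathscr T_t$ of [5].

Section 6 deals with higher dimensions and records a correction to [5].

## 2. Preliminaries

Let $M\subset\mathbb C^3$ be a real-analytic hypersurface through $0$. We write $\mathfrak{hol}(M,0)$ for the real Lie algebra of germs at $0$ of holomorphic vector fields $\xi$ such that $\xi+\bar\xi$ is tangent to $M$. We call $M$ *locally homogeneous at* $0$ if the values at $0$ of these fields fill $T_0M$. In that case, by the inverse function theorem, compositions of their flows carry $0$ to every nearby point of $M$.

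If $\rho$ is a defining function of $M$, the Levi form is degenerate exactly at those points of $M$ where the bordered determinant
$$J(\rho):=\det\begin{pmatrix}0&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}\tag{2.1}$$
vanishes. The subscripts denote derivatives with respect to the three coordinates and their conjugates.

**Immersed tubes.** Let $X$ be a connected smooth manifold and $x:X\to\mathbb R^n$ an immersion. We give $X\times\mathbb R^n$ the CR-structure induced by
$$\mu:X\times\mathbb R^n\to\mathbb C^n,\qquad \mu(s,y):=x(s)+iy .$$
Every connected covering of the tube over a submanifold of $\mathbb R^n$ has this form. Put $\langle z|w\rangle:=\sum z_lw_l$. In local coordinates $s_j$ on $X$ the tangential Cauchy–Riemann operators are
$$L_j:=\partial/\partial s_j+i\,\langle \partial x/\partial s_j\,|\,\nabla_y\rangle .$$
They annihilate $\mu$ and have divergence zero. Thus a continuous function $f$ is CR if and only if $\iint f\,L_j\varphi\,ds\,dy=0$ in every chart, for all $j$ and all test functions $\varphi$.

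Let $f$ be continuous and CR, and let $\psi(s,y)$ be a smooth function that vanishes for $y$ outside a fixed compact set. The choice $\varphi=\alpha(s)\psi(s,y)$, with $\alpha$ a test function, gives
$$\frac{\partial}{\partial s_j}\int f\psi\,dy=\int f\,L_j\psi\,dy\tag{2.2}$$
in the sense of distributions. Both integrals are continuous in $s$. Hence the first one is of class $C^1$, and (2.2) holds pointwise.

## 3. The tube over the light cone

In this section we pass from $\mathscr T$ to its rational model and carry over two linear symmetries.

In the linear coordinates $a=x_3+x_1$, $b=x_2$, $c=x_3-x_1$ the cone $\mathscr C$ is given by $ac=b^2$, $a+c>0$. Extend these coordinates complex linearly to $\mathbb C^3$. The dense open subset $\mathscr T'\subset\mathscr T$ on which $\operatorname{Re}c>0$ is then the graph
$$a+\bar a=\frac{(b+\bar b)^2}{c+\bar c},\qquad \operatorname{Re}c>0 .\tag{3.1}$$
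The right hand side is homogeneous of degree one in $(\operatorname{Re}b,\operatorname{Re}c)$, so its Hessian is singular. Therefore $\mathscr T'$ is everywhere Levi degenerate.

In a second copy of $\mathbb C^3$, with coordinates $(w,z_1,z_2)$, let $\mathscr M$ be the hypersurface
$$w+\bar w=F^*:=\frac{2z_1\bar z_1+z_1^2\bar z_2+\bar z_1^2z_2}{1-z_2\bar z_2},\qquad |z_2|<1 .\tag{3.2}$$

**3.3 Proposition.** *$\mathscr M$ is biholomorphically equivalent to $\mathscr T'$. In particular, $\mathscr M$ is everywhere Levi degenerate. Moreover, $\mathfrak{hol}(\mathscr M,0)$ contains*
$$\eta:=2z_1\partial_w+(1-z_2)\partial_{z_1}\quad\text{and}\quad\chi:=z_1^2\partial_w-z_1z_2\partial_{z_1}+(1-z_2^2)\partial_{z_2}.$$

*Proof.* With $p:=(1+z_2)^{-1}$ put
$$a=w+pz_1^2,\qquad b=\sqrt2\,pz_1,\qquad c=p(1-z_2)=2p-1 .$$
This triangular substitution maps $\{|z_2|<1\}$ biholomorphically onto $\{\operatorname{Re}c>0\}$. For $d:=1-z_2\bar z_2$ we have $c+\bar c=2p\bar p\,d$ and $p/\bar p=\bar z_2+pd$. Hence
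$$\frac{(b+\bar b)^2}{c+\bar c}=\frac{2z_1\bar z_1+2\operatorname{Re}(z_1^2\,p/\bar p)}{d}=F^*+2\operatorname{Re}(pz_1^2),$$
and (3.1) turns into (3.2).

Applying the two vector fields to $a,b,c$ gives
$$\eta=\sqrt2\,(2b\,\partial_a+c\,\partial_b),\qquad \chi=-(b\,\partial_b+2c\,\partial_c).$$
Up to real factors these generate the flows $(a+2sb+s^2c,\;b+sc,\;c)$ and $(a,\;e^sb,\;e^{2s}c)$, $s\in\mathbb R$. Both flows preserve (3.1). $\square$

## 4. The local characterization

Here we show that two linear symmetries together with Levi degeneracy force equation (3.2).

Write $v:=\operatorname{Im}w$. We consider germs at $0$ of hypersurfaces
$$w+\bar w=F:=2z_1\bar z_1+z_1^2\bar z_2+\bar z_1^2z_2+q(v,z_1,\bar z_1,z_2,\bar z_2),\tag{4.1}$$
where $q$ is a real convergent power series of order at least $3$ whose cubic part is divisible by $v$. This is the partial normal form mentioned in (A). All these hypersurfaces are Levi degenerate at $0$, and $\mathscr M$ is one of them.

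**4.2 Lemma.** *Let $F$ and $\tilde F$ define hypersurfaces of the form (4.1) that are Levi degenerate at all points near $0$. If $F-\tilde F$ is divisible by $z_2\bar z_2$, then $F=\tilde F$.*

*Proof.* For $\rho=F-w-\bar w$ the entries of the matrix in (2.1) are power series in $v,z_1,\bar z_1,z_2,\bar z_2$. These variables are coordinates on the hypersurface, so $J(\rho)=0$ is an identity of power series.

The only entries that do not vanish at $0$ are $\rho_w=\rho_{\bar w}=-1$ and $\rho_{z_1\bar z_1}=2$. The cofactor of the entry $F_{z_2\bar z_2}$ therefore has the value $-2$ at $0$ and is invertible. Consequently
$$F_{z_2\bar z_2}=R(\text{remaining entries}),$$
where $R$ is a rational function, independent of $F$, whose denominator is this cofactor. The same formula holds for $\tilde F$. Each remaining entry involves at most one differentiation in the variables $z_2,\bar z_2$.

Let $I$ be the ideal generated by $z_2,\bar z_2$, and suppose that $D:=F-\tilde F$ lies in $I^n$. By hypothesis this holds for $n=2$. The remaining entries for $F$ and $\tilde F$ then agree modulo $I^{n-1}$, and so $D_{z_2\bar z_2}\in I^{n-1}$. Since every monomial of $D$ contains both $z_2$ and $\bar z_2$, this means $D\in I^{n+1}$. By induction, $D=0$. $\square$

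**4.3 Proposition.** *Let $M$ be given by (4.1), and assume that $\mathfrak{hol}(M,0)$ contains*
$$\zeta_1:=2w\,\partial_w+z_1\partial_{z_1}\quad\text{and}\quad i\zeta_2:=i\,(z_1\partial_{z_1}+2z_2\partial_{z_2}).$$
*Then the following are equivalent:*

(i) *$M$ is locally homogeneous at $0$.*

(ii) *$M$ is Levi degenerate at all points near $0$.*

(iii) *$F=F^*$, that is, $M=\mathscr M$ near $0$.*

(iv) *$\eta,\chi\in\mathfrak{hol}(M,0)$.*

*Proof.* (i) $\Rightarrow$ (ii) holds because $M$ is Levi degenerate at $0$.

(ii) $\Rightarrow$ (iii). Tangency of $\zeta_1$ and $i\zeta_2$ says that every monomial $v^mz_1^j\bar z_1^kz_2^l\bar z_2^n$ of $F$ satisfies
$$2m+j+k=2,\qquad j+2l=k+2n .$$
Such a monomial is a power of $z_2\bar z_2$ times one of $v$, $z_1\bar z_1$, $z_1^2\bar z_2$, $\bar z_1^2z_2$. These four monomials do not occur in $q$. Hence $q$, and with it $F-F^*$, is divisible by $z_2\bar z_2$. Proposition 3.3 and Lemma 4.2 now give $F=F^*$.

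(iii) $\Rightarrow$ (iv) is part of Proposition 3.3.

(iv) $\Rightarrow$ (i). Put $\eta':=[i\zeta_2,\eta]=2iz_1\partial_w-i(1+z_2)\partial_{z_1}$. At $0$ the fields $\eta,\ \eta',\ \chi,\ [i\zeta_2,\chi],\ [\eta,\eta']$ have the values
$$\partial_{z_1},\quad -i\partial_{z_1},\quad \partial_{z_2},\quad -2i\partial_{z_2},\quad 4i\partial_w ,$$
and these span $T_0M$. $\square$

Propositions 3.3 and 4.3 together give (A). Condition (ii) is an addition to the list in [5, 4.9].

## 5. Global properties

We first approximate CR-functions on an arbitrary immersed tube, in the notation of Section 2, and then specialize to the light cone. No growth condition is imposed. The kernel in the next proof is that of [1]; compare also [8].

**5.1 Lemma.** *Let $f$ be a continuous CR-function on $X\times\mathbb R^n$ and let $K\subset X\times\mathbb R^n$ be compact. Then $f$ is on $K$ a uniform limit of functions $P\circ\mu$ with $P$ entire on $\mathbb C^n$.*

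*Proof.* Fix $o\in X$. As $X$ is connected, there are a compact set $A\subset X$ and a number $r>0$ with the following property: for every $(\sigma,\tau)\in K$ we have $|\tau|\le r$, and $\sigma$ is joined to $o$ by a piecewise smooth path in $A$ whose image under $x$ has length at most $r$. Choose a test function $\beta$ on $\mathbb R^n$ with $\beta(y)=1$ for $|y|\le3r$, and put
$$E_k(z):=(k/\pi)^{n/2}e^{k\langle z|z\rangle},\qquad P_k(s,z):=\int f(s,y)\,\beta(y)\,E_k\big(z-\mu(s,y)\big)\,dy .$$
Each $P_k(s,\cdot)$ is entire. Now let $(\sigma,\tau)\in K$ and $z:=\mu(\sigma,\tau)$.

For $s=\sigma$ the integral is an ordinary Gaussian mean:
$$P_k(\sigma,z)=(k/\pi)^{n/2}\int f(\sigma,y)\,\beta(y)\,e^{-k|\tau-y|^2}dy .$$
As $k\to\infty$ it tends to $f(\sigma,\tau)$ uniformly on $K$, because $f\beta$ is bounded and uniformly continuous on $A\times\mathbb R^n$.

Next keep $z$ fixed and move $s$ along the path from $\sigma$ to $o$. Since $L_j$ annihilates $E_k(z-\mu)$, formula (2.2) gives
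$$\frac{\partial P_k}{\partial s_j}(s,z)=i\int f(s,y)\,\langle\partial x/\partial s_j\,|\,\nabla\beta(y)\rangle\,E_k\big(z-\mu(s,y)\big)\,dy .$$
Wherever $\nabla\beta(y)\ne0$ we have
$$\operatorname{Re}\langle z-\mu\,|\,z-\mu\rangle=|x(\sigma)-x(s)|^2-|\tau-y|^2\le r^2-4r^2 .$$
Integration along the path therefore yields
$$|P_k(o,z)-P_k(\sigma,z)|\le C\,(k/\pi)^{n/2}e^{-3kr^2},\qquad C:=r\max_{s\in A}\int|f(s,y)|\,|\nabla\beta(y)|\,dy .$$
So the entire functions $P_k(o,\cdot)$ have the required property. $\square$

Now take $X=\mathbb R^2$ and $x(s_1,s_2)=e^{s_1}(\cos s_2,\sin s_2,1)$. Then $\mu$ is the universal covering map from $\tilde{\mathscr T}:=\mathbb R^2\times\mathbb R^3$ onto $\mathscr T$. From here on we write points of $\mathbb C^3$ as $z=(z_1,z_2,z_3)$ with $z_j=x_j+iy_j$. The convex hull of $\mathscr T$ is
$$\hat{\mathscr T}=\{z\in\mathbb C^3:\ x_1^2+x_2^2\le x_3^2,\ x_3>0\},$$
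and we denote its interior by $\mathscr H$. The following statement contains (B).

**5.2 Proposition.** *Let $f$ be a continuous CR-function on $\tilde{\mathscr T}$. Then $f=h\circ\mu$ for exactly one continuous function $h$ on $\hat{\mathscr T}$ that is holomorphic on $\mathscr H$. On compact subsets of $\hat{\mathscr T}$ this function is a uniform limit of polynomials.*

*Proof.* Apply Lemma 5.1 to an exhaustion of $\tilde{\mathscr T}$ by compact sets, and pass to Taylor polynomials. This gives polynomials $P_m$ with $P_m\circ\mu\to f$ uniformly on compact sets. Every compact subset of $\mathscr T$ is the image of a compact subset of $\tilde{\mathscr T}$. Hence $(P_m)$ converges uniformly on compact subsets of $\mathscr T$.

For $z\in\hat{\mathscr T}$ consider the affine disc
$$\delta_z(\lambda):=z+(x_3\lambda-x_1-ix_2)\,(1,-i,0),\qquad|\lambda|\le1 .$$
It passes through $z$ at $\lambda=(x_1+ix_2)/x_3$, and
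$$\operatorname{Re}\delta_z(\lambda)=x_3\,(\operatorname{Re}\lambda,\operatorname{Im}\lambda,1).$$
So its interior lies in $\mathscr H$ and its boundary in $\mathscr T$. If $z$ runs through a compact set $K\subset\hat{\mathscr T}$, these boundaries fill a compact set $K'\subset\mathscr T$. By the maximum principle,
$$\max_K|P_m-P_l|\le\max_{K'}|P_m-P_l| .$$
Thus $(P_m)$ converges uniformly on compact subsets of $\hat{\mathscr T}$. The limit $h$ is continuous, is holomorphic on $\mathscr H$ and satisfies $h\circ\mu=f$. Uniqueness follows from the maximum principle on the same discs. $\square$

**The quotient manifolds $\mathscr T_t$.** Let $R_s$ be the rotation about the third axis through the angle $2\pi s$, extended complex linearly to $\mathbb C^3$. It lifts to the CR-automorphism
$$\gamma_s(s_1,s_2,y):=(s_1,\,s_2+2\pi s,\,R_sy)$$
of $\tilde{\mathscr T}$. The $\gamma_j$ with $j\in\mathbb Z$ are the deck transformations of $\mu$. Following [5], for $t>0$ we let $\mathscr T_t$ be the quotient of $\tilde{\mathscr T}$ by the group generated by $\gamma_t$. The circle group $\mathbb R/t\mathbb Z$ acts freely on $\mathscr T_t$ through the $\gamma_s$.

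For $a\in\mathscr T_t$ let $\Sigma_t(a)$ be the set of points that no continuous CR-function on $\mathscr T_t$ separates from $a$. Let $\mathscr N_t\subset\mathscr T_t$ be the image of $\mu^{-1}\{z\in\mathscr T:x_1y_2=x_2y_1\}$.

**5.3 Proposition.** *If $t=p/q$ with coprime positive integers $p,q$, then $\Sigma_t(a)$ consists of the $p$ points $\gamma_{j/q}(a)$, $0\le j<p$. If $t$ is irrational, then $\Sigma_t(a)$ is one orbit of the circle group for $a\in\mathscr N_t$, and a union of two orbits otherwise.*

*Proof.* Let $G$ be the closure of the group generated by $R_t$. If $f$ in Proposition 5.2 is $\gamma_t$-invariant, then $h$ is $G$-invariant by uniqueness and continuity. Averaging over $G$ shows that $h$ is a limit of $G$-invariant polynomials. Conversely, each such polynomial defines a CR-function on $\mathscr T_t$. It therefore suffices to find the common level sets in $\mathscr T$ of the $G$-invariant polynomials.

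For $t=p/q$ the group $G$ is generated by $R_{1/q}$. Its invariant polynomials separate its orbits, as one sees by averaging an interpolating polynomial. The $\mu$-preimage of a $G$-orbit is an orbit of $\{\gamma_{j/q}:j\in\mathbb Z\}$, which gives the first claim.

For irrational $t$ the group $G$ consists of all $R_s$. The rotation $R_s$ multiplies $u_\pm:=z_1\pm iz_2$ by $e^{\pm2\pi is}$, so the invariants are the polynomials in $z_3$ and $u_+u_-$. On $\mathscr T$ we have $|u_++\bar u_-|=2x_3$, that is,
$$|u_+|^2+|u_-|^2=4x_3^2-2\operatorname{Re}(u_+u_-).$$
Hence $z_3$ and $u_+u_-$ determine the unordered pair $\{|u_+|,|u_-|\}$. The level set through $z$ is therefore the union of the $G$-orbits of $z$ and $(z_1,-z_2,z_3)$. These orbits coincide exactly when $|u_+|=|u_-|$, which means $x_1y_2=x_2y_1$. Finally, each $G$-orbit in $\mathscr T$ corresponds to exactly one orbit of the circle group in $\mathscr T_t$. $\square$

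## 6. Some final remarks

Lemma 5.1 involves neither the Levi form nor the fundamental group. Applying it to a set $K$ of two points gives the following.

**6.1 Corollary.** *On every connected covering of the tube over a connected submanifold of $\mathbb R^n$, all continuous CR-functions are constant on the fibers.*

This contains the higher dimensional result [5, 7.1], where the base is the cone of real symmetric $m\times m$-matrices of a given rank and signature. Such a cone is an orbit of the identity component of $\mathrm{GL}(m,\mathbb R)$ and so is connected. The study of loops in these cones, needed in [5], can thus be omitted.

The irrational case of Proposition 5.3 differs from statement 5.7(i) in the arXiv version of [5], according to which $\Sigma_t(a)$ is always a single circle. (We have not compared the journal version.) The second circle can be seen directly. The two discs $\lambda\mapsto(\lambda,\pm i\lambda,1)$, $|\lambda|\le1$, are bounded by different rotation orbits in $\mathscr T$ and have the same center. A rotation invariant function $h$ as in Proposition 5.2 is constant on each disc, and so takes the same value on both orbits.

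The other topics of [5] have not been reconsidered here. Among them are the explicit symmetry algebras, the remaining properties of the $\mathscr T_t$, and the homogeneous domains in the boundary of the Lie ball.
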